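\documentclass[11pt,reqno]{amsart}

\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\k{\kappa}
\def\G{\Gamma}
\def\F{{\mathbb F}}
\def\b{{\mathbf b}}
\def\s{{\mathbf s}}
\def\x{{\mathbf x}}
\def\0{{\mathbf 0}}
\def\cC{{\mathcal C}}
\def\cG{{\mathcal G}}
\def\cS{{\mathcal S}}
\def\mfB{{\mathfrak B}}
\def\mfR{{\mathfrak R}}
\def\ktree{\kappa_{\textup{tree}}}
\def\kpath{\kappa_{\textup{path}}}
\def\kvctree{\kappa_{\textup{vc-tree}}}
\def\kvcpath{\kappa_{\textup{vc-path}}}
\def\vcw{\textup{vc-width}}

\title{Constraint Complexity of Linear Codes on Graphs via Rerouting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\k$-complexity of a graphical realization of a linear code is the
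dimension of its largest local constraint code. Kashyap proved that if a
graph has a vertex-cut tree $T$ of vc-width $w$, then realizing a code on
the graph instead of on $T$ can lower the $\k$-complexity by a factor of at
most $w$. His proof rests on the theory of minimal tree realizations and on
a Vertex-Cut Bound. We give a short proof that needs only the definitions:
each state variable of the given realization is sent along a path of $T$,
and the result is a realization on $T$ with the required complexity.
We also obtain the coding-theoretic consequences of the theorem in a sharper
form. In particular, every $[n,k,d]$ code has treewidth at least $kd/n$,
which removes a logarithmic factor from Kashyap's bound.
\end{abstract}

\maketitle

\section{Introduction\label{intro}}

A graphical realization describes a linear code by local conditions.
Code symbols sit at the vertices of a graph, state variables sit on its
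edges, and a constraint code at each vertex restricts the variables found
there \cite{WLK95},\cite{For01}. The work done at a vertex by a sum-product
decoder grows with the size of its constraint code. One therefore looks for
realizations in which the largest constraint code dimension, called the
$\k$-complexity, is small. On trees this problem is well understood through
the work of Forney \cite{For01},\cite{For03} and Kashyap \cite{K2}, and it
is natural to ask how much can be gained by allowing cycles.

Halford and Chugg \cite{halford} bounded the gain in terms of the number of
edges that must be cut to destroy all cycles. Kashyap \cite{K} then bounded
it by a width parameter of the graph. His main theorem
\cite[Theorem~6.5]{K}\footnote{Statement numbers for \cite{K} refer to the
arXiv version of May 2008.} says that if a code has a realization of
$\k$-complexity $\k$ on a graph $\cG$, and $\cG$ has a vertex-cut tree $T$
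of vc-width $w$, then the code has a realization on $T$ of $\k$-complexity
at most $w\k$. The positions of the symbols on $T$ depend only on the
vertex-cut tree, the code, and the positions of the symbols on $\cG$.

The proof in \cite{K} is indirect. It starts from Forney's formula for the
constraint dimensions of a minimal tree realization \cite[Theorem~1]{For03},
and from the theorem, proved in \cite{K2} by state merging, that no other
realization on the same tree decomposition has smaller ones. These yield the
Vertex-Cut Bound, which is applied at each vertex of $T$. A root of $T$ is
then chosen where this bound is largest, a partition of $V(\cG)$ is built
from the root, and Forney's formula is used a second time to recognize the
bound as the complexity of a minimal realization
\cite[Propositions~6.1 and~6.4, Lemmas~6.2 and~6.3]{K}. We know of no other
proof in the literature.

The purpose of this paper is to show that all of these steps can be omitted.
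We move each vertex of $\cG$ to any vertex of $T$ whose bag contains it, and
carry each state variable along the path of $T$ between its two ends. This
does not change the code. Whatever passes through a vertex $z$ of $T$ belongs
to a vertex of $\cG$ in the bag of $z$, so the new constraint at $z$ has
dimension at most $w\k$. With the definitions recalled in
Sections~\ref{background_section} and \ref{vctree_section}, the complete
argument consists of Lemma~\ref{route_lemma} and the proof of
Theorem~\ref{main_thm} in Section~\ref{lobnds_section}. It quotes no earlier
result.

Routing the edges of a graph through a tree is an old idea. It underlies
Bienstock's congestion parameters \cite{bienstock} and the description by
Harvey and Wood \cite{HW} of tree decompositions of line graphs. For tensor
networks it appears in the work of O'Gorman \cite{ogorman} and, as
``entanglement rerouting'', in that of Caro, McHugh and Strelchuk \cite{CMS}.
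For codes, Halford and Chugg \cite{halford} also argue by converting a model
with cycles into a cycle-free one. In these works the cost is measured by
counting edges, or by adding up their weights. The point here is that all the
edges at a vertex together cost no more than the dimension of its constraint
code, however many of them there are. To exploit this we take the new
constraints to be projections of the full behavior, as Kashyap does for a
star-shaped tree in his proof of the Vertex-Cut Bound. The check that the
code is unchanged is the usual consistency argument for junction trees
\cite{AM00}.

Section~\ref{apps_section}, which is not needed for the main theorem, treats
the remaining principal bounds of \cite{K}. There we prove the Vertex-Cut
Bound directly, and show that an $[n,k,d]$ code has treewidth at least $kd/n$
and pathwidth at most $1+\log_2 n$ times its treewidth.

\section{Background and Notation\label{background_section}}

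We use the definitions of \cite{K}, which build on those of
\cite{For01},\cite{For03}.

\subsection{Codes and Graphs}
A \emph{code} is a subspace $\cC \subseteq \F^I$, where $\F$ is a finite
field and $I$ is a finite index set. It is an $[n,k,d]$ code if $|I| = n$,
$\dim(\cC) = k \geq 1$, and the least weight of a nonzero codeword is $d$.
For $J \subseteq I$, the \emph{cross-section} $\cC_J$ consists of the
restrictions to $J$ of the codewords that vanish outside $J$.

Graphs are finite and connected. We write $V(\cG)$ and $E(\cG)$ for the
vertex and edge sets of $\cG$, and $E(v)$ for the set of edges at a vertex
$v$. A single vertex counts as a path.

\subsection{Graphical Realizations}
A \emph{graph decomposition} of $\cC$ is a graph $\cG = (V,E)$ together with
a map $\omega: I \to V$. We say that $v$ \emph{carries} the symbols in
$\omega^{-1}(v)$. A \emph{graphical model} on $(\cG,\omega)$ has a
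finite-dimensional \emph{state space} $\cS_e$ over $\F$ for each $e \in E$,
and a \emph{local constraint code}
$$
C_v \subseteq \F^{\omega^{-1}(v)} \oplus \bigoplus_{e \in E(v)} \cS_e,
$$
a subspace, for each $v \in V$. A \emph{configuration} is a vector
$\b = (\x,(\s_e,\, e \in E))$ with $\x \in \F^I$ and $\s_e \in \cS_e$.
Its restrictions to a set of symbols $J$, to an edge $e$ and to a set of
edges $X$ are written ${\b|}_J$, ${\b|}_e$ and ${\b|}_X$. Its restriction to
the symbols in $\omega^{-1}(v)$ and the edges in $E(v)$ is written ${\b|}_v$.
The same notation applies to sets of configurations.

A configuration is \emph{valid} if ${\b|}_v \in C_v$ for every $v$, and the
valid configurations form the \emph{full behavior} $\mfB$. The model is
\emph{essential} if ${\mfB|}_e = \cS_e$ and ${\mfB|}_v = C_v$ for all $e$ and
$v$. It is a \emph{realization} of $\cC$ if it is essential and
${\mfB|}_I = \cC$. The realizations of $\cC$ on $(\cG,\omega)$ form the set
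$\mfR(\cC;\cG,\omega)$.

\subsection{Complexity Measures}
The \emph{$\k$-complexity} of a realization $\G$ is
$\k(\G) = \max_v \dim(C_v)$. Put
$$
\k(\cC;\cG,\omega) = \min_{\G \in \mfR(\cC;\cG,\omega)} \k(\G),
\qquad
\k(\cC;\cG) = \min_\omega \k(\cC;\cG,\omega).
$$
Minimizing $\k(\cC;\cG)$ over all trees gives the \emph{treewidth}
$\ktree(\cC)$ of the code, and minimizing over all paths gives its
\emph{pathwidth} $\kpath(\cC)$.

\section{Vertex-Cut Trees\label{vctree_section}}

Let $\cG = (V,E)$ be a graph. A \emph{star partition} of $V$ is a partition
$(V_0,V_1,\ldots,V_\delta)$, with empty parts allowed, such that no edge
joins two different sets among $V_1,\ldots,V_\delta$.

\begin{definition}[\cite{K}]
A \emph{vertex-cut tree} $(T,\beta)$ of $\cG$ consists of a tree $T$ and a
\emph{bag} $\beta(z) \subseteq V$ for each $z \in V(T)$, such that
\begin{itemize}
\item[(VC1)] every vertex of $\cG$ lies in some bag;
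\item[(VC2)] $\beta(x) \cap \beta(y) \subseteq \beta(z)$ whenever $z$ is on
the path of $T$ from $x$ to $y$;
\item[(VC3)] if $T_1,\ldots,T_\delta$ are the components of $T-z$, and
$V_j = \bigcup_{x \in V(T_j)} \beta(x) \setminus \beta(z)$, then
$(\beta(z),V_1,\ldots,V_\delta)$ is a star partition of $V$.
\end{itemize}
Its \emph{vc-width} is the size of a largest bag. It is a
\emph{vertex-cut path} if $T$ is a path.
\end{definition}

The least vc-width of a vertex-cut tree of $\cG$ is the \emph{vc-treewidth}
$\kvctree(\cG)$, and that of a vertex-cut path is $\kvcpath(\cG)$.

Given $(T,\beta)$, use (VC1) to choose \emph{any} map $f: V \to V(T)$ with
\begin{equation}
v \in \beta(f(v)) \quad \text{for all } v \in V.
\label{f_eq}
\end{equation}
For an edge $e = \{u,v\}$ of $\cG$, let $P_e$ be the path of $T$ from $f(u)$
to $f(v)$; it is a single vertex if $f(u) = f(v)$.

\begin{lemma}
If $z$ is a vertex of $P_e$, then $e$ has an end in $\beta(z)$.
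\label{route_lemma}
\end{lemma}
\begin{proof}
Suppose that $e = \{u,v\}$ and $u,v \notin \beta(z)$. By (\ref{f_eq}), $z$ is
neither $f(u)$ nor $f(v)$, so these two vertices lie in different components
$T_i$ and $T_j$ of $T-z$. Then $e$ joins $u \in V_i$ to $v \in V_j$, against
(VC3).
\end{proof}

\section{Lower Bounds on $\k$-Complexity\label{lobnds_section}}

The following statement contains \cite[Theorem~6.5]{K}. Note that the map
$\gamma$ does not depend on the realization $\G$.

\begin{theorem}
Let $(\cG,\omega)$ be a graph decomposition of a code $\cC$, and $(T,\beta)$
a vertex-cut tree of $\cG$. Take any $f$ satisfying \textup{(\ref{f_eq})},
and put $\gamma = f \circ \omega$. For every $\G \in \mfR(\cC;\cG,\omega)$,
with local constraint codes $C_v$, there is a realization in
$\mfR(\cC;T,\gamma)$ whose local constraint codes $\widehat{C}_z$ satisfy
\begin{equation}
\dim(\widehat{C}_z) \leq \sum_{v \in \beta(z)} \dim(C_v)
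\quad \text{for all } z \in V(T).
\label{local_eq}
\end{equation}
Consequently,
$$
\k(\G) \ \geq\ \k(\cC;\cG,\omega) \ \geq\
\frac{\k(\cC;T,\gamma)}{\vcw(T,\beta)}.
$$
\label{main_thm}
\end{theorem}

\begin{proof}
Let $\mfB$ be the full behavior of $\G$. For an edge $t$ of $T$, let $X_t$
be the set of edges $e$ of $\cG$ whose path $P_e$ uses $t$. Each
$\b \in \mfB$ gives a configuration $\widehat{\b}$ on $(T,\gamma)$, with the
same symbols as $\b$ and with state ${\b|}_{X_t}$ on $t$. Define a model on
$(T,\gamma)$ by
$$
\widehat{\cS}_t = \{{\widehat{\b}|}_t :\ \b \in \mfB\},
\qquad
\widehat{C}_z = \{{\widehat{\b}|}_z :\ \b \in \mfB\}.
$$
Every $\widehat{\b}$ is valid, so this model is essential, and every codeword
is the symbol part of a valid configuration.

Conversely, take a valid configuration of the new model, with symbol part
$\x$. For each $z \in V(T)$, choose a $\b^z \in \mfB$ that gives rise to its
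restriction at $z$. If $y$ and $z$ are consecutive on $P_e$, then $\b^y$ and
$\b^z$ give the same state to the edge $\{y,z\}$, so
${\b^y|}_e = {\b^z|}_e$. Hence ${\b^z|}_e$ has one value, $\s_e$, for all $z$
on $P_e$. The configuration $(\x,(\s_e,\, e \in E))$ now agrees at each vertex
$v$ of $\cG$ with $\b^{f(v)}$, because $f(v)$ carries the symbols of $v$ and
lies on $P_e$ for all $e \in E(v)$. It is therefore valid in $\G$, and
$\x \in \cC$. So the new model realizes $\cC$.

Finally, ${\widehat{\b}|}_z$ lists symbols carried by vertices $v$ with
$f(v) = z$, and states of edges $e$ whose path $P_e$ contains $z$. By
(\ref{f_eq}) and Lemma~\ref{route_lemma}, each of these occurs in ${\b|}_v$
for some $v \in \beta(z)$. Thus $\widehat{C}_z$ is a linear image of a
subspace of $\bigoplus_{v \in \beta(z)} C_v$, which proves (\ref{local_eq}).
It follows that $\k(\cC;T,\gamma) \leq \vcw(T,\beta) \cdot \k(\G)$, and we
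may minimize over $\G$.
\end{proof}

The tree decomposition constructed in \cite{K} is one of those covered by the
theorem. It is obtained by letting $f(v)$ be the vertex nearest to the chosen
root among those whose bags contain $v$.

Recall that a tree decomposition of the \emph{graph} $\cG$ is a pair
$(T,\beta)$ satisfying (VC1) and (VC2) in which every edge of $\cG$ is
contained in a bag. The treewidth $\ktree(\cG)$ is one less than the least
possible size of a largest bag, and the pathwidth $\kpath(\cG)$ is defined in
the same way with $T$ a path. We now recover
\cite[Corollaries~6.6 and~6.7]{K}.

\begin{corollary}
Every code $\cC$ and graph $\cG$ satisfy
$$
\k(\cC;\cG) \geq \frac{\ktree(\cC)}{\kvctree(\cG)}
\geq \frac{\ktree(\cC)}{\ktree(\cG)+1}
\quad \text{and} \quad
\k(\cC;\cG) \geq \frac{\kpath(\cC)}{\kvcpath(\cG)}
\geq \frac{\kpath(\cC)}{\kpath(\cG)+1}.
$$
\label{width_cor}
\end{corollary}
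\begin{proof}
For the first inequality of each chain, apply Theorem~\ref{main_thm} to a
vertex-cut tree or path of least vc-width. For the second, observe that a
tree decomposition of $\cG$ satisfies (VC3). Indeed, the sets $V_j$ partition
$V \setminus \beta(z)$ by (VC1) and (VC2), and an edge that misses $\beta(z)$
lies in some other bag, and hence within a single $V_j$.
\end{proof}

\section{Treewidth, Pathwidth and Minimum Distance\label{apps_section}}

Although the main theorem no longer depends on the Vertex-Cut Bound
\cite[Theorem~4.2]{K}, the bound remains useful, and it too can be proved
without minimal realizations. We cut a configuration along zero states, as is
done for a single edge of a tree in \cite[Lemma~2.1]{K2}.

\begin{theorem}[The Vertex-Cut Bound]
Let $\G \in \mfR(\cC;\cG,\omega)$, let $(V_0,V_1,\ldots,V_\delta)$ be a star
partition of $V(\cG)$, and put $J_j = \omega^{-1}(V_j)$. Then
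$$
\sum_{v \in V_0} \dim(C_v) \geq \dim(\cC) - \sum_{j=1}^\delta \dim(\cC_{J_j}).
$$
\label{vcut_thm}
\end{theorem}
\begin{proof}
Let $\mfB_0$ consist of the $\b \in \mfB$ with ${\b|}_v = \0$ for all
$v \in V_0$. Its codimension in $\mfB$, and hence that of ${\mfB_0|}_I$ in
$\cC = {\mfB|}_I$, is at most $\sum_{v \in V_0} \dim(C_v)$. Let
$\b \in \mfB_0$ and $j \geq 1$. Every edge leaving $V_j$ ends in $V_0$, and
so has state zero. There is thus a configuration that equals $\b$ at the
vertices of $V_j$ and is zero at all others. It is valid, so
${\b|}_{J_j} \in \cC_{J_j}$. Since also ${\b|}_{J_0} = \0$, we get
$\dim({\mfB_0|}_I) \leq \sum_{j=1}^\delta \dim(\cC_{J_j})$.
\end{proof}

In \cite[Proposition~6.8]{K}, it is shown that, for $n > 1$,
\begin{equation}
\ktree(\cC) \geq \frac{\kpath(\cC)}{3+2\log_2(n-1)}
\geq \frac{k(d-1)}{n(3+2\log_2(n-1))},
\label{old_eq}
\end{equation}
where the second step is the trellis bound of Lafourcade and Vardy
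\cite{LV95}. The logarithm disappears if one works on the tree itself. We
break the tree into pieces too small to support a codeword, a method familiar
from bounds on codes with restricted connectivity \cite{BPT},\cite{BK}.

\begin{proposition}
Every $[n,k,d]$ code $\cC$ has
$\ktree(\cC) \geq k/\lfloor n/d \rfloor \geq kd/n$.
\label{dist_prop}
\end{proposition}
\begin{proof}
Let $\G$ realize $\cC$ on a tree $T$, and root $T$ anywhere. While the
remaining tree carries at least $d$ symbols, choose a deepest vertex whose
remaining subtree carries at least $d$ symbols, and delete that subtree.
The set $W$ of chosen vertices has size at most $\lfloor n/d \rfloor$.
A component of $T-W$ is either the subtree at a child of a chosen vertex, as
it stood when that vertex was chosen, or the final remainder. In both cases
it carries fewer than $d$ symbols, so its cross-section is zero.
Theorem~\ref{vcut_thm}, with $V_0 = W$ and these components as the other
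parts, gives $k \leq |W| \, \k(\G)$.
\end{proof}

Together with Corollary~\ref{width_cor}, this gives the following.

\begin{corollary}
If $\G$ realizes an $[n,k,d]$ code on $\cG$, then
$\k(\G) \cdot \kvctree(\cG) \geq kd/n$.
\end{corollary}

Thus, for codes whose rate and relative distance are bounded away from zero,
the product $\k(\G) \cdot \kvctree(\cG)$ grows linearly with the length. In
particular, such codes cannot have realizations of bounded $\k$-complexity on
graphs of bounded vc-treewidth, which is \cite[Corollary~6.10]{K}.

It remains to prove the first inequality in (\ref{old_eq}). The standard
heavy-path decomposition of a tree \cite{ST} gives it with a better constant.

\begin{proposition}
Every code $\cC$ of length $n \geq 1$ has
$\kpath(\cC) \leq (1+\log_2 n) \, \ktree(\cC)$.
\end{proposition}
\begin{proof}
Take a realization of $\k$-complexity $\ktree(\cC)$ on a tree $R$. If a leaf
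$v$ with edge $e$ carries no symbol, then $C_v = \cS_e$ by essentiality, so
$v$ imposes no condition. We may then delete $v$ and project $\cS_e$ out of
the neighboring constraint, without raising the $\k$-complexity. So we may
assume that every leaf carries a symbol; once rooted, $R$ has at most $n$
childless vertices. By Corollary~\ref{width_cor}, it is enough to show that a
rooted tree $R$ with $\ell$ childless vertices has
$\kvcpath(R) \leq 1+\log_2 \ell$.

By (VC1)--(VC3), a list of bags is a vertex-cut path exactly when each vertex
occupies a nonempty interval of the list, and the intervals of adjacent
vertices meet or are consecutive. We use induction on $\ell$. Descend from
the root to a childless vertex along a path $v_1,\ldots,v_m$, always moving
to a child whose subtree has the most childless vertices. Each component of
$R - \{v_1,\ldots,v_m\}$ hangs from some $v_j$ and has at most $\ell/2$
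childless vertices, so it has a list with bags of size at most $\log_2 \ell$.
(There are no such components if $\ell = 1$.) For $j = 1,\ldots,m$ in turn,
write down the bag $\{v_j\}$, followed by the lists of the components hanging
from $v_j$ with $v_j$ added to each bag. The result is a vertex-cut path of
$R$ of vc-width at most $1+\log_2 \ell$.
\end{proof}

The logarithm in this last bound cannot be removed, as the codes constructed
in \cite{K2} show; see \cite[Section~6]{K}.

\section{Concluding Remarks\label{conclusion}}

The proof of Theorem~\ref{main_thm} uses linearity only to express sizes as
dimensions. For a nonlinear code, with arbitrary finite sets as state spaces
and constraints, the same construction gives
$|\widehat{C}_z| \leq \prod_{v \in \beta(z)} |C_v|$. This case is out of reach
of an argument based on the dimension formula for minimal linear realizations.

Our construction turns realizations on graphs into realizations on trees.
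It says nothing about the opposite direction, and so leaves open the problem,
raised in \cite{K}, of building realizations on a prescribed graph whose
complexity comes close to these lower bounds.

\end{document}
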